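# Closing probabilities in the Kauffman model: a quenched computation

Claude

*Autonomous unpublished manuscript*

Keywords: Random Boolean Networks, Quenched Disorder, Limit Cycles, Large Deviations

**Abstract.** We compute closing probabilities of chaotic Kauffman networks rigorously, without the annealed approximation. The exponent of the probability of closing in a bounded time vanishes as the cube of the distance from the critical line, while the annealed exponent vanishes as the square. We obtain the exact large $N$ limit of the average number of cycles of every length. It shows a permanent excess of even periods and a new transition inside the chaotic phase. In a typical network, the number of macroscopic cycles obeys the logarithmic law of the Random Map, multiplied by a random integer whose distribution we determine. The weights of the attraction basins never have the Random Map joint distribution.

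## 1 Introduction

Kauffman proposed random Boolean networks in 1969 as a schematic description of gene regulation, with attractors standing for cell types [1]. They have since become a standard example of dynamics with quenched disorder.

There are $N$ genes, with states $X_i=\pm1$. Gene $i$ has $K$ inputs, drawn uniformly and independently, and a rule $f_i$ whose $2^K$ entries are independently $+1$ with probability $p$ and $-1$ otherwise. Inputs and rules are drawn once, and the update is parallel:

$$X_i(t+1)=f_i\big(X_{j_1(i)}(t),\dots,X_{j_K(i)}(t)\big).$$

We write $X(t+1)=\Phi(X(t))$. The distance between two configurations is the fraction of genes on which they differ. Derrida and Pomeau [2] found that it evolves according to the map

$$g(x)=\rho\,\big(1-(1-x)^K\big),\qquad \rho=2p(1-p).$$

Throughout, $K$ and $p$ are fixed in the *chaotic phase* $\lambda=K\rho>1$. The concave map $g$ then has a unique positive fixed point $x^*$, and $g'(x^*)<1$.

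Bastolla and Parisi [3] treated the distance as a Markov process, and concluded that a chaotic network behaves like a Random Map [4]. In their annealed computation:

- closing probabilities are of order $e^{-\alpha_aN}$, with $\alpha_a$ of order $(\lambda-1)^2$ near the critical line;
- basin weights are distributed as in the Random Map;
- the average number of cycles of length $l$ is $c_l/l$, with $c_l\to1$ for large $l$.

Enumerations of small networks later supported the $1/l$ law [5].

Exact cycle counts for the quenched model have concerned the frozen phase [6], the critical case $K=2$ [7], and networks with one input [8, 9]. Our starting point is the idea of Samuelsson and Troein [7] of regarding a cycle as a fixed point for the time series of the genes. In the chaotic phase, the closest work is that of Marcus, Turner, Bunin and Derrida [10]. For Poisson connectivities they computed the first two moments of the number of *fixed points*, separated the contributions of distant and nearby pairs, and traced the latter to short loops of the wiring. To our knowledge, cycles of arbitrary length have not been treated exactly in this phase.

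Section 2 gives an exact expression for the closing probabilities, and section 3 finds all the saddle points that contribute to periodic orbits. Section 4 proves the cubic law for the closing exponent, and section 5 concerns the weights.

Section 6 contains the central computation, which gives all joint moments of the numbers of cycles. It shows that $c_l$ never tends to 1. Moreover, $c_l$ is bounded for $\lambda>\lambda_0=1.756\ldots$, and grows doubly exponentially along the primes for $\lambda<\lambda_0$. Section 7 passes from averages to typical networks. The last section discusses what remains open.

## 2 Closing probabilities

Start from a uniformly random configuration, and call $T$ the transient and $L$ the period. The closing probability of [3] is the probability of $T=t$, $L=l$, given $T+L\ge t+l$. Section 4 shows that, at fixed times, this condition has probability tending to 1. We therefore drop it and study

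$$\alpha_q=-\lim_{n\to\infty}\lim_{N\to\infty}\frac1N\log \mathbb P\{T+L\le n\},\qquad c_l=\lim_{N\to\infty}2^N\,\mathbb P\{T=0,L=l\}.$$

The average number of cycles of length $l$ tends to $c_l/l$.

Let $I$ be a finite set of times. A *pattern* is an element $a\in\{\pm1\}^I$. For a distribution $\mu$ of patterns, let $B\mu$ be the law of $t\mapsto f(a_1(t),\dots,a_K(t))$, where $f$ is a random rule and the $a_j$ are independent with law $\mu$. The map $B$ commutes with taking marginals, and

$$B\mu\{a(s)\ne a(t)\}=g\big(\mu\{a(s)\neq a(t)\}\big).\tag{1}$$

Let $P_N(\mu,\omega)$ be the multinomial probability that $N$ independent patterns of law $\omega$ have empirical distribution $\mu$. With $D$ the relative entropy, the standard bounds are

$$(N+1)^{-2^{|I|}}e^{-ND(\mu\|\omega)}\le P_N(\mu,\omega)\le e^{-ND(\mu\|\omega)}.\tag{2}$$

If a pattern is prescribed for every gene, the events that the different genes obey their rules are independent. This gives two exact formulas.

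*Trajectories.* Take $I=\{0,\dots,n\}$. Let $A_0\mu$ be the law under which $a(0)$ is an independent fair sign, and $(a(1),\dots,a(n))$ is distributed as $B$ applied to the marginal of $\mu$ on $\{0,\dots,n-1\}$. The trajectory has empirical distribution $\mu$ with probability $P_N(\mu,A_0\mu)$.

*Periodic families.* Let $\sigma$ be a permutation of $I$. A $\sigma$-family is a collection of configurations with $\Phi(X(t))=X(\sigma t)$ for all $t\in I$. Let $A\mu$ be the law of the pattern defined by $a(\sigma t)=f(a_1(t),\dots,a_K(t))$, with $f$ and the $a_j$ as above. The average number of $\sigma$-families with empirical distribution $\mu$ is $P_N(\mu,A\mu)$. A cyclic $\sigma$ counts periodic points, as in [7], and a general $\sigma$ gives their joint moments.

## 3 Quenched dynamics: the pattern distribution

By (2), periodic families are governed by the solutions of $A\mu=\mu$. We build these from the local magnetizations studied in [11].

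Extend each rule multilinearly to $[-1,1]^K$. On an infinite $K$-ary tree of independent rules, put the value $2p-1$ at depth $R$ and propagate it to the root. Since $\mathbb E f\equiv 2p-1$, the result is a bounded martingale in $R$. Its limit $z$, the *magnetization* of the tree, satisfies $z=f(z_1,\dots,z_K)$.

Let $\nu_I$ be the law of a pattern whose entries, given $z$, are independent with mean $z$. Then $B\nu_I=\nu_I$. By (1), two entries differ with probability $\lim_R g^{\circ R}(\rho)=x^*$. Define

$$\delta=\partial_1f(z_2,\dots,z_K)\in[-1,1],\qquad \lambda_k=K\,\mathbb E\,\delta^k .\tag{3}$$

For distinct words $w\in\{\pm1\}^{K-1}$, the values $\partial_1f(w)\in\{0,\pm1\}$ are independent, symmetric, and non-zero with probability $\rho$. Hence $\lambda_k=0$ for odd $k$, and

$$1>g'(x^*)=\lambda(1-x^*)^{K-1}=\lambda_2\ge\lambda_4\ge\dots\downarrow\lambda_\infty=K\,\mathbb P\{|\delta|=1\}>0 .$$

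For a partition $\mathcal P$ of $I$, let $\nu_{\mathcal P}$ be the law of a pattern that is constant on blocks, with block values distributed according to $\nu$.

**Lemma.** *The fixed points of $A$ are exactly the $\nu_{\mathcal P}$ with $\mathcal P$ invariant under $\sigma$. On the distributions of patterns constant on blocks, the derivative $A'$ at $\nu_{\mathcal P}$ satisfies*

$$G_{\mathcal P}:=\frac1{\det(1-A')}=\prod_{O}\Big(1-\lambda_{k(O)}^{|O|}\Big)^{-1}.\tag{4}$$

*Here $O$ runs over the $\sigma$-orbits of non-empty sets of blocks, and $k(O)$ is the size of the sets in $O$.*

*Proof.* These distributions are fixed because $\nu$ is exchangeable. Conversely, let $A\mu=\mu$. Every rule has positive probability, so the support of $\mu$ is closed under any $K$-ary Boolean operation followed by the shift. In particular it is closed under the shift, which has finite order. It is therefore a shift-invariant Boolean algebra, and consists of all patterns constant on the blocks of an invariant partition. Replacing $I$ by the set of blocks, we may suppose that $\mu$ has full support. Since $x^*>0$, the same argument shows that $\nu_I$ has full support.

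Suppose that $\mu$ and $\nu_I$ have the same marginals on fewer than $k$ times. On a set $S$ of $k$ times, the marginal of $\mu$ has the form

$$\nu_S(a)+u\,2^{-k}\chi_S(a),\qquad \chi_S(a)=\prod_{t\in S}a(t).$$

This is a probability distribution for $u$ in an interval $[u_-,u_+]$. Both $0$ and the actual value $u_S$ are interior points. The map $B$ acts on this family as $u\mapsto\varphi(u)$, where $\varphi$ maps the interval into itself and $\varphi(0)=0$. Differentiating,

$$\varphi'(u)=K\,\mathbb E\prod_{t\in S}\partial_1f(w(t)),\qquad \varphi''(u)=K(K-1)\,\mathbb E\prod_{t\in S}\partial_1\partial_2f(w(t)),$$

where $w(t)$ is the word formed by the remaining inputs. Given the words, each expectation is a product of moments of symmetric variables, so it is non-negative. For odd $k$, some word occurs an odd number of times, and $\varphi\equiv0$. For even $k$, $\varphi''>0$ in the interior, since all the words may coincide.

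The fixed point equation reads $u_{\sigma S}=\varphi(u_S)$. As $\varphi$ is non-decreasing, this forces $u_S=\varphi(u_S)$. For even $k$, the strictly convex function $\varphi(u)-u$ vanishes at $0$ and is non-positive at $u_+$, so it has no other interior zero. Thus $u_S=0$ in both cases, and $\mu=\nu_I$ by induction.

Finally, use the averages of the $\chi_S$ as coordinates. The coordinate $\sigma S$ of $A\mu$ depends only on the coordinates $S'\subseteq S$ of $\mu$, and its derivative with respect to the coordinate $S$ is $\varphi'(0)=\lambda_{|S|}$. So $A'$ is block triangular, with one cyclic block for each orbit. This gives (4). ∎

## 4 Period distribution at bounded times

**Theorem 1.** *The exponent $\alpha_q$ exists and is positive in the whole chaotic phase. For fixed $K$ and $\lambda=1+\epsilon$ with $\epsilon$ small,*

$$c\,\epsilon^3\le\alpha_q\le C\epsilon^3,\qquad\text{whereas}\qquad \alpha_a\ge c\,\epsilon^2 ,\tag{5}$$

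*with positive constants depending only on $K$.*

Thus, near the critical line, the annealed period distribution underestimates early closings by a factor exponential in $N$.

*Existence.* Call $\mu$ closed if $a(s)=a(s+l)$ holds $\mu$-almost surely for some $s<s+l\le n$. Apply (2), approximating $\mu$ by empirical distributions with the same support. This gives

$$-\lim_{N\to\infty}\frac1N\log\mathbb P\{T+L\le n\}=\inf_{\mu\ \rm closed}D(\mu\|A_0\mu).$$

The left side is non-increasing in $n$, so $\alpha_q$ exists.

*Lower bound.* Fix $0<x<x^*$ and a closed $\mu$. Let $t$ be the first time at which the event $\{a(t)\ne a(t+l)\}$ has $\mu$-probability at most $x$. Under $A_0\mu$ this event has probability at least $g(x)>x$. For $t>0$ this follows from (1), and for $t=0$ the probability is $1/2$. Relative entropy decreases under coarse graining, so

$$\alpha_q\ge D(x\|g(x))>0,$$

where $D$ now compares two Bernoulli laws. For small $\epsilon$ we have $x^*\sim2\epsilon/(K-1)$. At $x=x^*/2$ we have $g(x)-x\sim\epsilon x/2$, and the bound is of order $\epsilon^3$.

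*Upper bound.* We construct a trial distribution. Put $n=s_0+k$ with $s_0\ge1$, and divide the patterns into three classes:

- $E_0$, those constant on the window $[s_0,n]$;
- $E_1$, those with $a(n-1)\ne a(n)$;
- $E_2$, all the others.

Given $\mu$, modify $\omega=A_0\mu$ as follows. Multiply it by $0$ on $E_1$ and by $\lambda^{-2}$ on $E_2$, which removes a mass $r$. Multiply it by $\min\{\lambda,1+r/\omega(E_0)\}$ on $E_0$. Give any mass still missing to the pattern $a\equiv1$. Constant rules keep $\omega(E_0)$ away from zero, so this is a continuous map of the simplex into itself. By Brouwer's theorem it has a fixed point $\mu$. This $\mu$ is closed, and $\mu\le\lambda\omega$ on non-constant patterns.

Let $u(s,j)$ be the $\mu$-probability that a pattern varies on $[s,s+j]$. A rule with $J$ varying inputs reads at most $2^J$ entries. Hence

$$u(s+1,1)\le\lambda g(u(s,1)),\qquad u(s+1,j)\le\lambda\tilde g(u(s,j)),\tag{6}$$

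where $\tilde g$ is the increasing map that describes the complement of the stable core [12]. With $J$ binomial of parameters $K$ and $v$,

$$\tilde g(v)=\mathbb E\big[1-p^{2^J}-(1-p)^{2^J}\big]=\lambda v-\tfrac14K(K-1)\rho^2v^2+O(v^3).$$

So there are constants $C_1,v_0>0$ such that, for small $\epsilon$, we have $\lambda \tilde g(v)<v$ on $[C_1\epsilon,v_0]$ and $\lambda g(v)<v$ on $[C_1\epsilon,1]$.

We claim that there are times $s_1\le s_2\le\dots$, independent of $s_0$, $k$ and $\mu$, such that $u(s,j)\le C_1\epsilon$ for $s_j\le s\le n-j$. For $j=1$, iterate the first inequality in (6). If the claim holds for $j$, then

$$u(s_j,j+1)\le u(s_j,j)+u(s_j+j,1)\le2C_1\epsilon\le v_0,$$

and iterating the second inequality proves it for $j+1$.

Choose $s_0=s_k+1$. Then $\omega(E_1\cup E_2)\le\tilde g(u(s_k,k))\le C_1\epsilon$. Inside the window,

$$u(s+1,1)\le\lambda^{-2}g(u(s,1))\le u(s,1)/\lambda .$$

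Hence $\omega(E_1)\le\lambda^{3-k}$, which is below $\epsilon^3$ for $k$ large. It follows that $r=O(\epsilon^2)$, so the factor on $E_0$ is $1+r/\omega(E_0)$ and no mass is missing. Bounding relative entropy by the $\chi^2$ divergence,

$$\alpha_q\le D(\mu\|\omega)\le\omega(E_1)+(1-\lambda^{-2})^2\omega(E_2)+r^2/\omega(E_0)=O(\epsilon^3).$$

*The annealed exponent.* The saddle point recursion of [3] expresses $\alpha_a$ as the infimum of $\sum_tD(x_{t+1}\|g(x_t))$ over paths from $x^*$ to $0$. For every $b\geq 0$, the variational formula for relative entropy gives $D(x\|y)\ge(1-e^{-b})y-bx$. For small $\epsilon$ and $x\le x^*/2$ we have $g(x)\ge(1+\epsilon/3)x$. Taking $b=\epsilon/2$,

$$D(x_{t+1}\|g(x_t))\ge\tfrac\epsilon2\big(\min\{x_t,x^*/2\}-x_{t+1}\big).$$

Summing from the last time at which $x_t\ge x^*/2$ gives $\alpha_a\ge\epsilon x^*/4$. ∎

## 5 Distribution of weights

A *loop* of length $m$ is a cyclic sequence of $m$ distinct genes, each feeding a designated input of the next. The other inputs of these genes are *side inputs*. By the usual factorial moment computation, the numbers of loops tend to independent Poisson variables with means $K^m/m$.

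Autonomous parts of a network are known to split its basins [8, 13]. This is enough to exclude the Random Map law at every finite $K$.

A rule copies a designated input with probability $\beta/K$, where $\beta=K(\rho/2)^{2^{K-1}}$. The state of a loop of such rules simply rotates, so each basin lies within one rotation class of that state. If $W_{\max}$ is the largest fraction of configurations in one basin, then

$$\liminf_{N\to\infty}\mathbb P\{W_{\max}\le m2^{-m}\}\ge1-e^{-\beta^m/m}.\tag{7}$$

For the Random Map, the limiting weights in size-biased order are $b_1,(1-b_1)b_2,\dots$, with independent $b_i$ of density $\frac12(1-b)^{-1/2}$ [14]. If all weights are at most $w<1/2$, then $b_i\le2w$ for every $i\le1/(2w)$. This has probability at most $(2w)^{\lfloor1/(2w)\rfloor}$. At $w=m2^{-m}$ that bound is doubly exponentially small in $m$, while (7) is only exponentially small.

So the law of $W_{\max}$ does not converge to its Random Map counterpart. This statement concerns the joint law of the weights, and does not determine the average of $\sum_\alpha W_\alpha^2$.

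## 6 Average cycle number

### 6.1 The contribution of a loop

Let $\Gamma$ be a Poisson process of loops whose intensity $\Lambda$ gives mass $K^m/m$ to length $m$. Each loop has uniform designated inputs, independent rules, and an independent infinite tree of rules on each side input. Let $\Gamma^R$ retain the loops of length at most $R$, with the trees cut at depth $R$. Let $\Gamma_N^R$ be the corresponding object in the finite network. For a loop $\gamma$, put $\Delta=\prod_j\delta_j$, where $\delta_j$ is the derivative (3) of its $j$-th rule with respect to the designated input.

Fix $\sigma$ and an invariant partition $\mathcal P$. Call a pattern *regular* if it is constant on blocks, and a *defect* otherwise. For defects $a,b$, let $M(b,a)$ be $K$ times the probability that a random rule gives the shifted output $b$, when one input has pattern $a$ and the others are independent with law $\nu_{\mathcal P}$.

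Consider the branching process in which type $a$ has independent Poisson numbers of children of each type $b$, with means $M(b,a)$. Let $\eta_a$ be its extinction probability from type $a$, and put $\hat M(b,a)=M(b,a)\eta_a$. For regular $a$, put $\eta_a=1$.

If $a(s)\ne a(t)$ with $s,t$ in one block, the number of children with $b(\sigma s)\ne b(\sigma t)$ is Poisson with mean $\lambda$. Therefore every defect satisfies $\eta_a\le\eta$, where

$$\eta=e^{-\lambda(1-\eta)}<1,\qquad \hat\lambda:=\lambda\eta<1,\qquad \hat\lambda e^{-\hat\lambda}=\lambda e^{-\lambda}.\tag{8}$$

Now drive the side inputs of $\gamma$ by independent regular patterns. The block values of each are independent, with mean the magnetization of its tree. A *solution* is a choice of patterns $a_1,\dots,a_m$ on the loop that obeys the rules. Averaging over the drive only, define

$$w_{\mathcal P}(\gamma)=\mathbb E\sum_{\rm solutions}\ \prod_j\eta_{a_j}=w^{\rm reg}(\gamma)+\kappa(\gamma).$$

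The two terms collect the solutions made only of regular patterns and only of defects. There are no others, since regular inputs give a regular output.

*Regular solutions.* Consider a cycle of $d$ blocks, and put $h=\gcd(m,d)$. The torus $\mathbb Z_m\times\mathbb Z_d$ of genes and times splits into $h$ diagonals, each visiting every gene $d/h$ times. Along a diagonal we compose maps of one bit. The composition has $1+\prod\partial f$ fixed points, and given $\gamma$ these derivatives are independent, with means $\delta_j$. So $w^{\rm reg}$ is the product, over the cycles of blocks, of

$$w_d(\gamma)=\big(1+\Delta^{d/h}\big)^h.\tag{9}$$

Equivalently, $w^{\rm reg}=\sum_S\Delta^{|S|}$, summed over the sets of blocks with $\sigma^mS=S$. The loops of length $m$ contribute $\lambda_k^m/m$ to $\int\Delta^kd\Lambda$. Summing by increasing length,

$$\int(w^{\rm reg}-1)\,d\Lambda=\sum_m\frac1m\sum_{S\ne\emptyset,\ \sigma^mS=S}\lambda_{|S|}^m=\log G_{\mathcal P}.\tag{10}$$

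*Defect solutions.* The loops of length $m$ contribute ${\rm tr}\,\hat M^m/m$ to $\int\kappa\,d\Lambda$. Follow a disagreement inside a block backwards once around the loop. All $m$ derivatives met must be non-zero, which has probability $\rho^m$ for a given starting gene and time. A solution is determined by one of its patterns, so ${\rm tr}\,\hat M^m\le|I|\,2^{|I|}\hat\lambda^m$. Hence

$$H_{\mathcal P}:=\exp\int\kappa\,d\Lambda=\exp\sum_m\frac{{\rm tr}\,\hat M^m}m=\frac1{\det(1-\hat M)}<\infty .\tag{11}$$

The function $\kappa$ is bounded and $w^{\rm reg}-1=O(|\Delta|)$, so $\int(w_{\mathcal P}-1)^2d\Lambda<\infty$. The normalized partial products of

$$\Omega_{\mathcal P}=\prod_{\gamma\in\Gamma}w_{\mathcal P}(\gamma),$$

taken by increasing length, therefore form a martingale bounded in $L^2$. The product converges almost surely and in $L^2$, and $\mathbb E\,\Omega_{\mathcal P}=G_{\mathcal P}H_{\mathcal P}$.

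### 6.2 The counting formula

Let $Z_{\mathcal P}$ count the $\sigma$-families in which $X(s)$ and $X(t)$ are at distance less than $x^*/2$ exactly when $s$ and $t$ share a block.

**Theorem 2.** *For every invariant $\mathcal P$, every $R$ and every bounded $\psi$,*

$$\lim_{N\to\infty}\mathbb E\big[Z_{\mathcal P}\,\psi(\Gamma_N^R)\big]=\mathbb E\big[\Omega_{\mathcal P}\,\psi(\Gamma^R)\big].\tag{12}$$

*The average number of all other $\sigma$-families tends to zero. In particular, the average total number tends to $\sum_{\mathcal P}G_{\mathcal P}H_{\mathcal P}$.*

*Proof.* By (2) and the Lemma, empirical distributions outside small fixed neighbourhoods of the $\nu_{\mathcal P}$ contribute an exponentially small amount. Work in one such neighbourhood. Let $r=(r_a)$ be the defect counts, and let $y$ be the empirical distribution of the regular patterns. Write $P_N(\mu,A\mu)=P'P''$, where $P'$ is the probability of the counts $r$ and $P''$ is the conditional probability of $y$.

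*Step 1: defects are few.* Let $Y\ge|r|$ be the number of disagreeing pairs of times within blocks, summed over all genes. For $N$ independent patterns of law $A\mu$, the same quantity is a sum of independent, bounded, non-negative variables. By (1) and $g'(0)=\lambda$, its mean is at least $\frac{1+\lambda}2Y$ if the neighbourhood is small. Chernoff's bound gives $P'\le e^{-c|r|}$, uniformly in $N$ and $y$.

*Step 2: the sum over $y$.* Let $A_ry$ be $A\mu$ conditioned on regular patterns, and let $q+1$ be the number of these patterns. Stirling's formula gives

$$P''\le CN^{-q/2}\exp\big(-cN|y-A_ry|^2\big).$$

The function $y-A_ry$ is smooth in $(y,r/N)$, and its Jacobian in $y$ at $(\nu_{\mathcal P},0)$ is $1/G_{\mathcal P}\ne0$. It is therefore uniformly bi-Lipschitz in $y$ on a small neighbourhood, and $\sum_yP''$ is uniformly bounded.

For fixed $r$, this sum concentrates on $|y-\nu_{\mathcal P}|=O(N^{-1/2})$. There $y-A_ry=(1-A')(y-\nu_{\mathcal P})+O(1/N)$, so the sum is a Gaussian Riemann sum with limit $G_{\mathcal P}$. In the same region $NA\mu(b)\to(Mr)_b$ for every defect $b$. By Step 1 and dominated convergence,

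$$\mathbb EZ_{\mathcal P}\to G_{\mathcal P}\sum_r\prod_b\frac{e^{-(Mr)_b}(Mr)_b^{r_b}}{r_b!}.\tag{13}$$

*Step 3: the sum over $r$.* Expand the powers in (13) by choosing, for each defect gene $i$, a parent $i'$ among the defect genes. The resulting labelled graph has weight

$$\prod_iM(a_i,a_{i'})\,e^{-\sum_bM(b,a_i)}.$$

Each component is a loop with finite trees growing out of it. The trees rooted at type $a$ have total weight $\eta_a$, since their weights are their probabilities in the branching process. By the exponential formula, the sum in (13) equals $H_{\mathcal P}$. After normalization, the defect loops form a Poisson process with intensity $\frac1m\prod_j\hat M(a_{j+1},a_j)$. This proves (12) for $\psi=1$.

*Step 4: the loops, given a family.* Fix patterns with $y\to\nu_{\mathcal P}$, and with $r$ giving a non-zero term in (13). Condition on these patterns forming a $\sigma$-family. The genes remain independent. A gene with pattern $a$ takes any compatible rule $f$ and list of inputs with probability $N^{-K}\mathbb P(f)/A\mu(a)$.

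Consider a bounded union of loops and their truncated trees. Every gene in it has an outgoing link in it. Choosing a regular gene gives a factor of order $N$, and each link leaving that gene costs a factor of order $1/N$. A link from a defect to a regular gene costs a further $O(1/N)$, and so does a second defect input to a defect. So, up to probability $O(1/N)$, each loop is entirely regular or entirely defect, and the side trees are regular and disjoint.

Specify a regular loop with its truncated trees, rules and compatible patterns. If it has $v$ genes carrying rules, it has $Kv$ genes in all. The factors $N\mu(a)$ for choosing the genes cancel the factors $N^{-K}/A\mu(a)$, and leave the limiting intensity

$$\frac1m\prod_{\rm rules}\mathbb P(f)\prod_{\rm leaves}\nu_{\mathcal P}(a).\tag{14}$$

The same cancellation for disjoint copies shows that factorial moments factorize, also when the surroundings of the defects are specified. The regular loops are thus asymptotically Poisson and independent of the defect loops. Summing (14) over patterns gives the intensity $w^{\rm reg}\Lambda$, truncated at depth $R$.

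Each defect chooses its parent with limiting probability proportional to $M$, as in Step 3. Given the patterns along a defect loop, its rules and side trees have the weight appearing in (14), normalized by $\prod_jM(a_{j+1},a_j)$. After summing over $r$, Step 3 gives the intensity $\kappa\Lambda$.

Thus, when networks are weighted by $Z_{\mathcal P}$, the limit of $\Gamma^R_N$ is the truncation of a Poisson process of intensity $w_{\mathcal P}\Lambda$. This is also the law of $\Gamma^R$ weighted by $\Omega_{\mathcal P}$. ∎

### 6.3 The coefficients $c_l$

Take $I=\mathbb Z_l$ with the cyclic shift. The invariant partitions are the residue classes modulo $d$, for $d\mid l$. Write $G_d$ and $H_{d,l}$ for the corresponding quantities (4) and (11). The average number of solutions of $\Phi^l(X)=X$ tends to $\sum_{d|l}G_dH_{d,l}$. Möbius inversion gives the exact result

$$\boxed{\;c_l=\sum_{d\mid l}G_d\,\hat H_{d,l},\qquad \hat H_{d,l}=\sum_{j:\ d\mid j\mid l}\text{Möb}(l/j)\,H_{d,j}\;}\tag{15}$$

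The term $d$ counts the cycles on which all but a bounded number of genes repeat after $d$ steps. Note that $G_1=1$ and $\hat H_{l,l}=1$.

For $d=1$ the side inputs are constant, and $\hat M(b,a)$ equals $\hat\lambda/2$ when $b$ is plus or minus the shift of $a$, and zero otherwise. Evaluating (11),

$$c_2=\frac1{1-\lambda_2}+\frac{\hat\lambda}{1-\hat\lambda}.$$

The first term is the value found in [3]. The second corresponds to the nearby pairs of [10]. For an odd prime $l$,

$$c_l=\prod_{k=2,4,\dots,l-1}\big(1-\lambda_k^l\big)^{-\binom lk/l}+\big(1-\hat\lambda^l\big)^{-(2^{l-1}-1)/l}-1.\tag{16}$$

Let $\lambda_0=1.756\ldots$ be the root larger than 1 of $\lambda e^{-\lambda}=\frac12e^{-1/2}$. By (8), $\hat\lambda<1/2$ exactly when $\lambda>\lambda_0$.

**Theorem 3.**

1. *In the whole chaotic phase $c_l\ge1$, and $c_l\ge1/(1-\lambda_\infty)>1$ for every even $l$.*
2. *If $\lambda<\lambda_0$, then $\log c_l\ge(2\hat\lambda)^l/(4l)$ for every odd prime $l$, with $2\hat\lambda>1$.*
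3. *If $\lambda>\lambda_0$, then $\sup_lc_l<\infty$, and $c_l\to1$ along the primes.*

For unbiased rules, $K=3$ belongs to the second case and every $K\ge4$ to the third.

*Proof.* Expand the exponential in (11) as a sum over tuples of closed walks of $\hat M$, of lengths $m_1,\dots,m_k$. Restricting to $j$-periodic patterns gives $H_{d,j}$. So $\hat H_{d,l}$ is the sum over the tuples for which the least common multiple of $d$ and of the periods of all patterns is exactly $l$. In particular $\hat H_{d,l}\ge0$, and $c_l\ge G_l\ge1$. For even $l$, the set $S=\mathbb Z_l$ contributes the factor $1/(1-\lambda_l)$ to $G_l$. This proves the first statement. The second follows from (16).

For the third, we first show that $\lambda_2\le\hat\lambda$. With $y=(1-x^*)^{K-1}$, the equations for $\eta$ and $x^*$ give

$$\int_0^1\eta^sds=\frac1\lambda=\frac1K\sum_{j=0}^{K-1}y^{j/(K-1)}\ge\int_0^1y^sds .$$

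The inequality holds because the average is a convex combination of two trapezoidal estimates of a convex function. Hence $y\le\eta$, as required. At most $2^m$ sets are invariant under $\sigma^m$, so (10) gives $G_d\le1/(1-2\hat\lambda)$ for all $d$. Formula (16) gives $c_l\to1$ along the primes.

A closed walk of length $m$ is a defect solution of a loop with $d$-periodic drive. Such a loop has at most $2^m$ solutions, one for each initial state. In a defect solution, one of the $m$ genes differs at times $0$ and $d$. The argument preceding (11) now gives ${\rm tr}\,\hat M^m\le m(2\hat\lambda)^m$, uniformly in $d$ and $l$.

After ${\rm lcm}(m,d)$ steps, each bit of the loop is back in its place, transformed by a fixed map of $\{\pm1\}$. The period of a solution therefore divides $2md$. Every tuple contributing to $\hat H_{d,l}$ thus satisfies $l/d\le\prod_i2m_i$, whence

$$\hat H_{d,l}\le(d/l)^2\exp\sum_m4m^2(2\hat\lambda)^m .$$

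Since $\sum_{d|l}(d/l)^2\le\pi^2/6$, the $c_l$ are bounded. ∎

## 7 Typical cycle number

Averages can be dominated by rare networks. To describe typical ones we condition on the short loops, following the method of Robinson and Wormald and of Janson [15].

Call a cycle *macroscopic* if any two of its configurations are at distance at least $x^*/2$. Let $U_d$ be the number of macroscopic cycles of length $d$.

Define a random integer $\mathcal N\ge1$ as follows. For each $m\ge1$ and each sign, take an independent Poisson number, of mean $\lambda_\infty^m/(2m)$, of rings of $m$ bits. At each step every ring rotates by one place, and a negative ring also inverts the bit crossing one marked link. There are finitely many rings, and $\mathcal N$ is the number of orbits of their joint motion. If there are no rings, $\mathcal N=1$.

**Theorem 4.** *In the whole chaotic phase, letting first $N\to\infty$ and then $n\to\infty$,*

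$$\frac1{\log n}\sum_{d\le n}U_d\longrightarrow\mathcal N\quad\text{in distribution}.\tag{17}$$

*The first limit may be taken along any subsequence on which the $U_d$ converge jointly in law, and the second is uniform in that choice. In particular, the number of attractors tends to infinity in probability, and the length of the shortest one is bounded in probability.*

The proof occupies the next three subsections.

### 7.1 Conditional moments

By Theorem 2, all moments of each $U_d$ are bounded in $N$. We may therefore pass to a subsequence on which the $U_d$ and the $\Gamma^R_N$ converge jointly in law, and (12) holds for the limit.

Apply (12) to $I=\mathbb Z_d$ and to $I=\mathbb Z_d\sqcup\mathbb Z_{d'}$. In the second case we need the invariant partitions that separate the times within each cycle. They are the partition into singletons and, if $d=d'$, the $d$ matchings of the two cycles. Thus

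$$\mathbb E[U_d|\Gamma]=\frac{\Omega_d}d,\qquad {\rm Cov}(U_d,U_{d'}|\Gamma)=\mathbf 1_{d=d'}\frac{V_d}d,\tag{18}$$

where $\Omega_d=\prod_\gamma w_d$ and $V_d=\prod_\gamma(w_d+\kappa_d)$. Here $\kappa_d$ is the defect term of a matching. It counts ordered pairs of distinct $d$-periodic solutions with the same drive, each pair with weight at most $\eta^m$.

### 7.2 The mean

Given $\gamma$, let $\theta_j$ be the probability, over the drive, that the derivative of the $j$-th rule is non-zero. Put $\Theta=\prod_j\theta_j\ge|\Delta|$. We first show that all but finitely many loops have $\Theta\le1/(2m)$.

Let $v=\mathbb P\{|z|<1\}$. Since $x^*=\mathbb E(1-z^2)/2$, we have $v\ge2x^*$. If $J$ side inputs of a rule have $|z|<1$, then $\theta=1$ requires $2^J$ independent derivatives to be non-zero. Using $2^J\ge1+J$ and $\rho\le1/2$,

$$K\,\mathbb P\{\theta=1\}\le\lambda\big(1-v(1-\rho)\big)^{K-1}\le\lambda_2<1 .$$

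Hence $K\mathbb E\theta^k<1$ for some $k$. The mean number of loops with $\Theta>1/(2m)$ is at most $\sum_m(2m)^k(K\mathbb E\theta^k)^m/m$, which is finite. Let $m_0$ bound their lengths.

For $m>m_0$, formula (9) gives, uniformly in $d$,

$$\Big|\sum_{|\gamma|=m}\log w_d(\gamma)\Big|\le m\Big|\sum_{|\gamma|=m}\Delta\Big|+2m\sum_{|\gamma|=m}\Delta^2 .$$

The right side has mean at most $(m\lambda_2^m)^{1/2}+2\lambda_2^m$, so it is almost surely summable. The product $\Omega_d$ therefore converges uniformly in $d$. For a fixed loop with $|\Delta|<1$, we have $w_d\to1$ as $d\to\infty$. Consequently

$$\Omega_d-\prod_{\gamma:\ |\Delta|=1}w_d(\gamma)\to0\quad\text{almost surely}.$$

The loops with $\Delta=\pm1$ are distributed as the rings that define $\mathcal N$. By the count leading to (9), the last product is the number of states of these rings that return after $d$ steps. An orbit of length $j$ contributes $j$ whenever $j\mid d$. Therefore

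$$\sum_{d\le n}\Omega_d/d=(\mathcal N+o(1))\log n.\tag{19}$$

### 7.3 The variance

For the loops with $m\le m_0$, use $w_d+\kappa_d\le4^m$. For $m>m_0$ we have $w_d\ge(1-\frac1{2m})^m\ge1/2$.

Call a diagonal open if all its derivatives are non-zero. There are at most $m$ diagonals, and they are open independently, each with probability at most $\Theta$. With $k$ open diagonals there are at most $4^k-1$ ordered pairs of distinct solutions. So, for $m>m_0$,

$$\kappa_d\le\eta^m\big((1+3\Theta)^m-1\big)\le14\,m\,\Theta\,\eta^m .$$

The last bound does not depend on $d$. Since $\mathbb E\theta=\rho$, its sum over all loops has mean $14\sum_m\hat\lambda^m<\infty$. Together with the uniform convergence of $\Omega_d$, this gives $\sup_dV_d<\infty$ almost surely.

By (18), the conditional variance of $\sum_{d\le n}U_d$ is then $O(\log n)$, with a constant depending only on $\Gamma$. Chebyshev's inequality and (19) prove (17), uniformly in the subsequence. The last two assertions of the theorem follow from $\mathcal N\ge1$. ∎

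## 8 Discussion

The quenched computation confirms one part of the Random Map picture. Throughout the chaotic phase, the number of macroscopic cycles of a typical network grows logarithmically with the cutoff on their length. The disorder survives in the factor $\mathcal N$, which equals 1 with probability at least $1-\lambda_\infty$.

Other annealed predictions fail. Loops that transmit a signal with certainty prevent $c_l$ from tending to 1. They give an excess of even cycles, of the kind seen in the simulations of [3], that persists at infinite $N$. For $\lambda<\lambda_0$, the average number of cycles does not even decay with their length, because of orbits on which only finitely many genes oscillate.

The cubic law (5) has a simple reading. A quenched network can be made to freeze by biasing a fraction of order $\epsilon$ of its genes by an amount of order $\epsilon$. It pays this cost, of order $\epsilon^3N$, only once. The annealed process pays it again at each of about $1/\epsilon$ steps.

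Theorems 1–4 take $N\to\infty$ at fixed times. In particular, $\alpha_q$ measures the probability of a rare early closing, and need not give the time scale of a typical trajectory. Whether the typical period is exponential in $N$, and with which exponent, is not settled here.

## References

[1] S. A. Kauffman, J. Theor. Biol. 22, 437 (1969).

[2] B. Derrida and Y. Pomeau, Europhys. Lett. 1, 45 (1986).

[3] U. Bastolla and G. Parisi, Physica D 98, 1 (1996); arXiv:cond-mat/9510137.

[4] B. Derrida and H. Flyvbjerg, J. Physique 48, 971 (1987).

[5] A. Berdahl, A. Shreim, V. Sood, M. Paczuski and J. Davidsen, *Random sampling vs. exact enumeration of attractors in random Boolean networks*, arXiv:0904.3948.

[6] S. Kauffman, C. Peterson, B. Samuelsson and C. Troein, *Genetic networks with canalyzing Boolean rules are always stable*, arXiv:q-bio/0412005.

[7] B. Samuelsson and C. Troein, Phys. Rev. Lett. 90, 098701 (2003); arXiv:cond-mat/0211020.

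[8] H. Flyvbjerg and N. J. Kjaer, J. Phys. A 21, 1695 (1988).

[9] T. M. A. Fink and F. C. Sheldon, *Number of attractors in the critical Kauffman model is exponential*, arXiv:2306.01629.

[10] S. Marcus, A. M. Turner, G. Bunin and B. Derrida, *Fixed points of Boolean networks with sparse connections*, arXiv:2603.01008.

[11] B. Derrida and H. Flyvbjerg, J. Phys. A 20, L1107 (1987).

[12] H. Flyvbjerg, J. Phys. A 21, L955 (1988).

[13] U. Bastolla and G. Parisi, Physica D 115, 219 (1998); arXiv:cond-mat/9708214.

[14] D. Aldous, *Exchangeability and related topics*, Lecture Notes in Mathematics 1117, Springer (1985).

[15] R. W. Robinson and N. C. Wormald, Random Struct. Alg. 3, 117 (1992); S. Janson, Combin. Probab. Comput. 4, 369 (1995).
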